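\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Sharp vanishing order for Robin problems]{Sharp vanishing order for Robin problems with measurable boundary potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
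We bound the order of vanishing at a boundary point for second order elliptic equations with a Robin potential $\eta$. For Lipschitz coefficients on $C^{1,\alpha}$ domains, the bound is linear in $\|\eta_+\|_{L^\infty}$, which is sharp. It requires no regularity of $\eta$ and is independent of $\eta_-$. This answers a question of Li and Wang for such coefficients. We also show by a counterexample that the independence of $\eta_-$ fails under the weaker integral condition on the coefficients allowed in their paper.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the rate at which a real solution of
\begin{equation}\label{eq}
\dv(ADu)=Vu\quad\text{in }\Omega\subset\bR^d,\qquad ADu\cdot n=\eta u\quad\text{on }\p\Omega,
\end{equation}
can vanish at a point of $\p\Omega$. Here $d\ge3$ and $n$ is the outward unit normal.

Donnelly and Fefferman \cite{DF} showed that a Laplace eigenfunction on a closed manifold vanishes to order at most a constant times the square root of its eigenvalue. After work of Kukavica \cite{Ku}, Bakri \cite{Ba} and Zhu \cite{Zh1} obtained the corresponding bound $C(1+\sqrt M)$ for potentials with $M=\|V\|_{W^{1,\infty}}$. At a Robin boundary, Zhu \cite{Zh2} proved a bound linear in $|\eta|$ for constant $V$ and $\eta$.

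Li and Wang \cite{LW} treated variable potentials on $C^{1,1}$ domains. Their bound is
\[
C(1+\sqrt M+M_\eta+N_0),\qquad M_\eta=\|\eta\|_{W^{1,\infty}},
\]
where $N_0$ is the doubling index of $u$ at unit scale. They removed $M_\eta$ when $\eta$ is a negative constant, and asked whether this can be done for a non-constant $\eta\le\eta_0<0$.

Since then, Li \cite{Li1} has proved qualitative strong unique continuation for $\eta\in L^p$, $p>d-1$, and Dalberg and Zhu \cite{DZ} have proved boundary doubling inequalities for bounded $\eta$. Doubling for the Neumann Laplacian on $C^{1,\alpha}$ domains is obtained in \cite{Li2}. Closest to our work are two papers of Liu, Tian and Yang on the nodal measure of Robin eigenfunctions in $C^{1,1}$ domains. The first \cite{LTY1} contains doubling estimates that are uniform over negative constants $\eta$. The second \cite{LTY2} contains Carleman estimates and three-ball inequalities that are uniform in a measurable $\eta_-$. A three-ball inequality with an unspecified exponent does not by itself bound the vanishing order, because it allows the doubling index to grow by a fixed factor at each dyadic scale.

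We now state our results. Write $\Omega_r=\Omega\cap B_r$ and $h(r)=\|u\|_{L^2(\Omega_r)}$. Throughout, $\eta$ is measurable and
\[
\lambda I\le A=A^T\le\lambda^{-1}I,\qquad M:=\|V\|_{W^{1,\infty}}<\infty,\qquad K:=\|\eta_+\|_{L^\infty}<\infty .
\]
We consider weak solutions $u\in H^1(\Omega_2)$ of \eqref{eq} in $B_2$. If $\eta_-$ is unbounded, the traces of $u$ and of the test functions are required to lie in $L^2(|\eta|\,dS)$. Testing with $mu$ gives
\begin{equation}\label{sign}
\int_\Omega ADu\cdot D(mu)+Vmu^2\le K\int_{\p\Omega}mu^2
\end{equation}
for all Lipschitz $m\ge0$ with compact support in $B_2$.

\begin{assumption}\label{ass}
The set $\Omega_2=\{x\in B_2:x_d>g(x')\}$ is connected, $g$ is Lipschitz, $g(0)=0$, and $|Dg(x')|\le L(\log(4/|x'|))^{-50}$ for $|x'|<2$. The matrix $A$ is locally Lipschitz in $\Omega_2$, and
\begin{equation}\label{dini}
|x||DA(x)|\le\ep_j\quad\text{for }2^{-j}\le|x|\le2^{1-j},\ j\ge1,\qquad\text{where }\sum_j\ep_j<\infty .
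\end{equation}
\end{assumption}

The condition on $DA$ in \cite{LW} is $|x||DA|\le\ep(|x|)$ with $\int_0^1\ep(r)\,dr/r<\infty$. It follows from \eqref{dini}, and it implies \eqref{dini} when $\ep$ is monotone.

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold. There is $r_0\in(0,1/2)$, depending on $d,\lambda,L$ and $(\ep_j)$, such that the following holds for every nontrivial solution $u$, with
\[
\cN:=1+\sqrt M+\|\eta_+\|_{L^\infty}+\log\frac{h(1)}{h(r_0)} .
\]
\begin{enumerate}
\item[(A)] If $\ep_j=Lj^{-50}$, then for all $r\le r_0$,
\begin{equation}\label{doub}
h(2r)\le e^{C\cN}h(r)\qquad\text{and}\qquad h(r)\ge r^{C\cN}h(1),
\end{equation}
where $C=C(d,\lambda,L)$.
\item[(B)] For general $(\ep_j)$, suppose as in \cite{LW} that $\p\Omega\in C^{1,1}$, that $An$ is Lipschitz, and that $M_\eta<\infty$. Then \eqref{doub} holds with $\cN+\log^{14}(2+M_\eta)$ in place of $\cN$. Here $C$ depends also on $(\ep_j)$, $\|\p\Omega\|_{C^{1,1}}$ and $\|An\|_{C^{0,1}}$.
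\end{enumerate}
\end{theorem}

If $A$ is Lipschitz and $\p\Omega\in C^{1,\alpha}$, then (A) applies at every boundary point after a rigid motion and a dilation. For $\eta\le0$ the bound does not involve $\eta$ at all, so the question of \cite{LW} has a positive answer in this case. Our second result shows that, under the general hypotheses of \cite{LW}, the answer is negative. Thus some dependence on $\eta_-$ must remain in (B).

\begin{theorem}\label{counter}
Let $\Omega=\bR^5_+$ and $V=0$. There are a summable sequence $(\ep_j)$ and, for every large $k$, smooth coefficients $A_k,\eta_k$ and a solution $u_k$ of \eqref{eq} in $B_2$, with the following properties. Each $A_k$ satisfies \eqref{dini}, $|A_k-I|\le1/2$ and $A_kn=n$. Each $\eta_k$ satisfies $\eta_k\le-1$. The function $u_k$ vanishes to order $k$ at $0$, while
\[
\sup_k\ \|u_k\|_{L^2(\Omega_1)}/\|u_k\|_{L^2(\Omega_r)}<\infty\quad\text{for every }r\in(0,1).
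\]
\end{theorem}

\begin{remark}
The dependence on $K$ and $M$ in (A) is sharp. On $\bR^d_+$ let $z=x_1+ix_2$, $k=\lfloor Kr_0/2\rfloor$, and $u=e^{-Kx_d}J_k(K|z|)\cos(k\arg z)$, where $J_k$ is the Bessel function. This is harmonic, has $\eta=K$, and vanishes to order $k$ at $0$. Since $|u|\le1$, $|Du|\le CK$ and $J_k(k)\approx k^{-1/3}$, we have $\log(h(1)/h(r_0))=O(\log K)$. Omitting the exponential factor gives an example with $\eta=0$ and $V=-K^2$.
\end{remark}

\begin{remark}
The proof of (A) uses the boundary condition only through \eqref{sign}. It therefore also covers mixed Dirichlet--Neumann conditions with an arbitrary Dirichlet set. The exponents $50$ and $14$ are not optimized. The sequence in Theorem \ref{counter} is not monotone, and we do not know whether (A) holds for every monotone summable sequence.
\end{remark}

The proof of (A) has two steps. The first is a three-ball inequality that increases the doubling index only by a factor $1+Cs$, with $s$ small. Its Carleman weight increases into the domain, as in \cite{LR,LTY2}, but only with slope $s$. This is a form of the shift of center used for Dirichlet problems in \cite{AE,KN}. It gives \eqref{doub} down to $r=\exp(-\cN^{1/14})$. The second step treats all smaller scales. It rests on Lemma \ref{pos}: the Dirichlet-to-Neumann map of the half space is positive with respect to the weight $|x|^{2-d-2k}$ for every \emph{integer} $k\ge1$. For Theorem \ref{counter} we show that a perturbation of $A$ of size $k^{-1-c}$ can overcome this positivity. We then raise the degree step by step, in the manner of Pli\'s \cite{Pl} and Meshkov \cite{Me}.

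Section \ref{s2} contains two estimates on the half space, and Section \ref{s3} the three-ball inequality. Theorems \ref{main} and \ref{counter} are proved in Sections \ref{s4} and \ref{s5}.

\section{Two estimates on the half space}\label{s2}

We write $\|\cdot\|$ for $L^2$ norms, $\la t\ra=(1+|t|^2)^{1/2}$, and $[v]_\tau=|Dv|+\tau|v|$. Given a bilinear form $B$ and a linear functional $F$ on $H^1$, we call $v\in H^1$ \emph{dissipative for $B$ with source $F$} if
\[
B(v,\zeta)=F(\zeta)\quad\text{for }\zeta\in H^1_0,\qquad B(v,mv)\le F(mv)\quad\text{for bounded Lipschitz }m\ge0 .
\]
Such a $v$ is also dissipative for any other form $B'$, with source $F+(B'-B)(v,\cdot)$.

Our first estimate concerns functions supported in a layer.

\begin{proposition}\label{layer}
Let $\tau>0$ and $b\ge1$. Let $A_0$ be a constant symmetric matrix with $|A_0-I|\le1/2$, and let $p\in\bR^d$ satisfy $|p|\le10\tau$ and $A_0p\cdot e_d=0$. Suppose that $v\in H^1(\bR^d_+)$ vanishes for $x_d\ge b/\tau$ and is dissipative for $\int A_0(Dv-vp)\cdot(D\zeta+\zeta p)$, with $|F(\zeta)|\le f\|[\zeta]_\tau\|$. Then $\|[v]_\tau\|\le C(d)b^2f$.
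\end{proposition}

For the second, write $x=e^{-t}\theta$ with $(t,\theta)\in\cC:=\bR\times\Sigma$, where $\Sigma$ is the upper unit hemisphere. Let $\nabla$ be the gradient on $\Sigma$, and let $D=(\p_t,\nabla)$ on $\cC$. Put $\nu=(d-2)/2$, $\nu_j=j+\nu$, and
\[
B_k(v,\zeta)=\int_\cC v_t\zeta_t+2\nu_kv_t\zeta+\nabla v\cdot\nabla\zeta+(\nu^2-\nu_k^2)v\zeta .
\]

\begin{proposition}\label{cyl}
Let $k\ge1$ be an integer and $a\in\bR$. Suppose that $v\in H^1(\cC)$ has bounded support, satisfies $v(a,\cdot)=0$, and is dissipative for $B_k$ with $|F(\zeta)|\le f\|\la t-a\ra^{-1}[\zeta]_k\|$. Then $\|\la t-a\ra^{-1}[v]_k\|\le C(d)k^3f$.
\end{proposition}

\subsection{Some preliminaries}
Let $u$ be a solution, let $\chi$ be a Lipschitz cutoff, and let $\varphi$ be Lipschitz on its support. For $v=e^\varphi\chi u$ we have
\begin{align*}
B^\varphi(v,\zeta)&:=\int_\Omega A(Dv-vD\varphi)\cdot(D\zeta+\zeta D\varphi)\\
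&=\int_\Omega ADu\cdot D(\chi e^\varphi\zeta)+\int_\Omega e^\varphi\big(uAD\chi\cdot(D\zeta+\zeta D\varphi)-\zeta ADu\cdot D\chi\big).
\end{align*}
By the equation and \eqref{sign}, $v$ is dissipative for $B^\varphi$. Its source is the last integral plus $K\int_{\p\Omega}v\zeta-\int_\Omega Vv\zeta$. Let $\tau$ be any positive function with $|D\varphi|\le C\tau$. The trace inequality $\int_{\p\Omega}|v\zeta|\le C\int_\Omega|D(v\zeta)|$ gives
\begin{equation}\label{source}
|F(\zeta)|\le C\int_\Omega\Big(\Big(\frac{|V|}{\tau^2}+\frac K\tau\Big)[v]_\tau+\frac{|D\chi|}\tau e^\varphi[u]_\tau\Big)[\zeta]_\tau .
\end{equation}
The same trace inequality and \eqref{sign} with $m=\chi^2$ give the Caccioppoli inequality
\begin{equation}\label{cacc}
\|\chi Du\|\le C\|uD\chi\|+C(\sqrt M+K)\|\chi u\| .
\end{equation}

\subsection{Proof of Proposition \ref{layer}}
The sign condition is used through the tangential Fourier transform, as in \cite[Lemma 2.3]{LTY2}.

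After a linear change of variables preserving $\bR^d_+$, we may assume that $\tau=1$, $A_0=I$, $p_d=0$ and $|p|\le C$. Write $y=x_d$. By cutting off the test functions, we may assume that $F(\zeta)=\int_{y<2b}f_0\zeta+f_1\cdot D\zeta$ with $\|(f_0,f_1)\|\le Cf$.

Take the Fourier transform in $x'$. Let $q^2=(\xi+ip)\cdot(\xi+ip)$ with $\re q\ge0$. For almost every $\xi$ there is $\gamma(\xi)\in\mathbb C$ such that
\begin{equation}\label{ode}
\int_0^{2b}(\hat v'w'+q^2\hat vw)\,dy=F_\xi(w)+\gamma w(0)\quad\text{for all }w\in H^1(0,2b).
\end{equation}
Here $|F_\xi(w)|\le\phi(\xi)(\|w'\|+\la\xi\ra\|w\|)$ with $\|\phi\|\le Cf$. With $v_0=\hat v(\xi,0)$, the inequality $B(v,v)\le F(v)$ reads
\begin{equation}\label{flux}
\re\int\gamma\bar v_0\,d\xi\le0 .
\end{equation}

Put $m=\re q+1/b$. Since $(\re q)^2\ge|\xi|^2-|p|^2$, we have $|q|+\la\xi\ra\le Cbm$. Also $|e^{-qy}|\le Ce^{-my}$ for $0\le y\le3b$. In \eqref{ode} take first $w=e^{-qy}$, and then the Green function $w=\frac12\int_{|y-a|}^{y+a}e^{-q\sigma}d\sigma$ with $0<a\le b$. This gives
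\begin{equation}\label{two}
|\gamma-qv_0|\le Cbm^{1/2}\phi,\qquad|\hat v(\xi,a)-e^{-qa}v_0|\le Cbm^{-1/2}\phi .
\end{equation}
If $\re q\le1/b$, the choice $a=b$ shows that $m|v_0|^2\le Cb^2\phi^2$. Hence in all cases
\[
m|v_0|^2\le2\re q\,|v_0|^2+Cb^2\phi^2\le2\re(\gamma\bar v_0)+\tfrac12m|v_0|^2+Cb^2\phi^2 .
\]
By \eqref{flux}, $\int m|v_0|^2\le Cb^2f^2$. Since $m\ge1/b$, the second bound in \eqref{two} now gives $\|v\|\le Cb^2f$. The gradient is controlled by $\|Dv\|^2-|p|^2\|v\|^2=B(v,v)\le F(v)$. \qed

\subsection{Positivity at integer homogeneity}
Let $Y$ be a spherical harmonic of degree $l$ on $\p\Sigma=S^{d-2}$, and let $z\in\mathbb C$. The equation $-\Delta_\Sigma w+(\nu^2-z^2)w=0$ has the regular solution
\[
w=|\theta'|^l\,{}_2F_1\Big(\frac{\nu_l-z}2,\frac{\nu_l+z}2;\nu_l+\frac12;|\theta'|^2\Big)Y(\theta'/|\theta'|),
\]
which is unique up to a factor among those with angular part $Y$. Gauss's connection formula at $|\theta'|=1$ gives $\p_nw=\Lambda_l(z)w$ on $\p\Sigma$, where
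\begin{equation}\label{dtn}
\Lambda_l(z)=2R(\nu_l-z)R(\nu_l+z),\qquad R(a)=\frac{\Gamma(\frac{a+1}2)}{\Gamma(\frac a2)}=\lim_{N\to\infty}\sqrt N\prod_{j=0}^N\frac{a+2j}{a+2j+1}.
\end{equation}
This is the classical Mellin symbol of $(-\Delta)^{1/2}$; compare \cite{Ya}. By Green's formula,
\begin{equation}\label{green}
\int_\Sigma|\nabla w|^2+(\nu^2-z^2)|w|^2=\Lambda_l(z)\int_{\p\Sigma}|w|^2 .
\end{equation}

\begin{lemma}\label{pos}
Let $k\ge1$ be an integer. If $W\in H^1(\cC)$ and $B_k(W,\zeta)=0$ for all $\zeta\in H^1_0(\cC)$, then $B_k(W,W)\ge\|W_t\|^2$.
\end{lemma}

\begin{proof}
Take the Fourier transform in $t$ and expand in spherical harmonics on $S^{d-2}$. It suffices to show that, for $z=\nu_k+i\sigma$ with $\sigma>0$, the real part of \eqref{green} is at least $\sigma^2\|w\|^2$. For $l\ge k$ this follows from $\int|\nabla w|^2+\nu^2|w|^2\ge\nu_l^2\|w\|^2$, which holds by even reflection.

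Let $l<k$. For $a\in\bR$ put $\vartheta(a)=\arg(a+i\sigma)\in(0,\pi)$ and $S(a)=\sum_{j\ge0}(-1)^j\vartheta(a+j)$. By \eqref{dtn}, $\arg\Lambda_l(z)=S(\nu_l+\nu_k)-S(l-k)$ modulo $2\pi$. The function $\vartheta-\pi/2$ is odd and $k-l$ is an integer, so the first $2(k-l)+1$ terms of $S(l-k)$ add up to $\pi/2$. Therefore
\[
\arg\Lambda_l(z)=-\frac\pi2+\alpha,\qquad\alpha=S(k-l+1)+S(\nu_l+\nu_k).
\]
On $(0,\infty)$ the function $\vartheta$ is convex and decreases to zero, so $\vartheta/2\le S\le\vartheta<\pi/2$ there. Using convexity once more, we get $\vartheta(\nu_k+\frac12)\le\alpha<\pi$. The imaginary part of \eqref{green} is $-2\nu_k\sigma\|w\|^2<0$, which forces $\alpha<\pi/2$. Hence the real part equals
\[
2\nu_k\sigma\|w\|^2\tan\alpha\ge\frac{2\nu_k}{\nu_k+1/2}\,\sigma^2\|w\|^2\ge\sigma^2\|w\|^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{cyl}}
Let $a=0$. On the full cylinder $\bR\times S^{d-1}$ define
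\[
\widetilde F(\zeta)=F(\zeta|_\cC)-(-1)^kF(\check\zeta|_\cC),\qquad\check\zeta(t,\theta)=\zeta(t,-\theta).
\]
This functional agrees with $F$ on $H^1_0(\cC)$ and annihilates the spherical harmonics of degree $k$. Both $\widetilde F$ and $t\widetilde F$ have norm at most $Cf$ with respect to $\|[\zeta]_k\|$.

On harmonics of degree $j$ the symbol of $B_k$ is $\nu_j^2-(\nu_k+i\sigma)^2$. For $j\ne k$ its modulus is at least $c(j^2+\sigma^2+k^2)/k$, and its logarithmic derivative in $\sigma$ is bounded by $2$. Dividing by the symbol and restricting to $\cC$, we obtain $G$ with
\[
B_k(G,\cdot)=F\ \text{ on }H^1_0(\cC),\qquad\|\la t\ra[G]_k\|\le Ckf .
\]
Let $X=\|\la t\ra^{-1}[v]_k\|$. Lemma \ref{pos} and $B_k(v,v)\le fX$ give
\[
\|v_t\|^2\le2B_k(v-G,v-G)+2\|G_t\|^2\le Ckf(X+kf).
\]
Since $v(0,\cdot)=0$, Hardy's inequality gives $\|\la t\ra^{-1}v\|\le2\|v_t\|$. Finally, dissipativity with $m=\la t\ra^{-2}$ yields
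\[
X^2\le Ck^2\|\la t\ra^{-1}v\|^2+CfX\le Ck^3fX+Ck^4f^2 .
\]
Hence $X\le Ck^3f$. \qed

\section{A three-ball inequality with small loss}\label{s3}

In this section $\mathcal A=\Omega\cap\{1/4<|x|<3\}$, and constants depend only on $d$.

\begin{proposition}\label{three}
There are $c_0,s_0,C>0$ with the following property. Let $0<s\le s_0$ and $\tau\ge s^{-14}$. Let $\Omega=\{x_d>g(x')\}$ with $g(0)=0$ and $|Dg|\le s^7$, and let $u$ be a solution in $B_3$. Suppose that $K\le s^7\tau$ and that
\[
|A-I|+|DA|\le c_0s,\qquad|V|+|DV|\le s^7\tau^2\qquad\text{on }\mathcal A .
\]
Then $h(1)\le e^{Cs\tau}\big(2^\tau h(\tfrac12-s)+2^{-\tau}h(2-s)\big)$.
\end{proposition}

We abbreviate $[v]=[v]_\tau$. Put $\ell=s^{-3}/\tau\le s^{11}$, $y=x_d-g(x')$ and $\rho=x_d-g_\ell(x')$, where $g_\ell$ is a mollification of $g$ at scale $\ell$. Then
\[
\ell^{-1}|\rho-y|+|D\rho-e_d|+\ell|D^2\rho|+\ell^2|D^3\rho|\le Cs^7 .
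\]
Our weight is $\varphi=\varphi_0+\psi$, where
\[
\varphi_0=\tau\big(-\log|x|+sx_d+\tfrac s2|x|^2\big),\qquad\psi=\frac{e^{-\rho/\ell}}{4s^2}.
\]
Let $E=\psi/\ell^2$. On $\mathcal A$ we have $\psi\le0.3s^{-2}$, $D\varphi=-\tau x/|x|^2+O(s\tau)$, and
\begin{equation}\label{psi}
D\psi=-s^3\tau\psi D\rho,\qquad D^2\psi=E\,D\rho\otimes D\rho+O(s^7E),\qquad|D^3\psi|+|DE|\le Cs^3\tau E .
\end{equation}

\subsection{A Carleman estimate away from the boundary}

\begin{lemma}\label{carl}
For $w\in H^2$ with compact support in $\mathcal A$,
\[
\int(s\tau+s^2E)e^{2\varphi}[w]^2\le C\int e^{2\varphi}|\dv(ADw)-Vw|^2 .
\]
\end{lemma}

\begin{proof}
Let $v=e^\varphi w$, so that $[v]\approx e^\varphi[w]$, and let $X=AD\varphi$. With a small constant $c_1$, put
\begin{gather*}
b=2\tau/|x|^2+c_1s^2E,\qquad\mu=\operatorname{tr}(AD^2\varphi)+b,\\
Sv=\dv(ADv)+(X\cdot D\varphi-V)v,\qquad Tv=2X\cdot Dv+\mu v .
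\end{gather*}
Then $e^\varphi(\dv(ADw)-Vw)=Sv-Tv+(\mu-\dv X)v$, and $\mu-\dv X=b+O(c_0s\tau)$. Integration by parts gives
\begin{equation}\label{comm}
-\int Sv\,Tv=\int2D^2\varphi(ADv,ADv)+2D^2\varphi(X,X)v^2+b\big(ADv\cdot Dv-(X\cdot D\varphi)v^2\big)+\mathcal R,
\end{equation}
where, by \eqref{psi},
\[
|\mathcal R|\le C\big(c_0s\tau[v]^2+|D\mu||v||Dv|+(\tau|DV|+b|V|)v^2\big)\le C\big((c_0+s)s\tau+s^3E\big)[v]^2 .
\]
We split the other terms in \eqref{comm} into three groups.

The first comes from $-\tau\log|x|$ and from the part $2\tau/|x|^2$ of $b$. The component $X^\perp$ of $X$ orthogonal to $x$ is $O(s\tau)$. So this group is at least
\[
\frac{2\tau}{|x|^2}\Big(ADv\cdot Dv-|ADv|^2+\big(|X|^2-2|X^\perp|^2-X\cdot D\varphi\big)v^2\Big)\ge-C(c_0+s)s\tau[v]^2 .
\]

The second comes from $s\tau|x|^2/2$, and is at least $cs\tau[v]^2$.

The third comes from $\psi$ and from the part $c_1s^2E$ of $b$. Since $|x_d|\le|\rho|+Cs^7$, we have $X\cdot D\rho\ge\tau(s/2-C|\rho|)$. As $E\rho^2\le Cs^{-2}$, it follows that $E(X\cdot D\rho)^2\ge s^2\tau^2E/8-Cs^{-2}\tau^2$. So, for small $c_1$, this group is at least
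\[
2E(X\cdot D\rho)^2v^2+c_1s^2E\big(\tfrac12|Dv|^2-C\tau^2v^2\big)-Cs^7E[v]^2\ge(cs^2E-Cs^2\tau)[v]^2 .
\]

Taking $c_0$ and then $s_0$ small, we obtain
\[
\|Sv-Tv\|^2\ge-2\int Sv\,Tv\ge c\int(s\tau+s^2E)[v]^2 .
\]
The remaining term satisfies $(\mu-\dv X)^2v^2\le C(1+s^8E)[v]^2$ and is absorbed.
\end{proof}

\subsection{The boundary layer}
Near the boundary we use a weight without conormal slope:
\[
\varphi_1=\varphi_0-\kappa y,\qquad\kappa=(AD\varphi_0\cdot e_d)/a_{dd}.
\]
On $\mathcal A\cap\{y\le3\ell\}$ we have $0.9s\tau\le\kappa\le1.1s\tau$ and $|D\kappa|\le C\tau$. Hence $D\varphi_1=D\varphi_0-\kappa e_d+O(s^7\tau)$ there. Moreover $\varphi-\varphi_1=\kappa y+\psi\ge0$, and
\begin{equation}\label{gain}
\varphi-\varphi_1\le1.4s^{-2}\ \text{ for }y\le\ell,\qquad\varphi-\varphi_1\ge1.8s^{-2}\ \text{ for }2\ell\le y\le3\ell .
\end{equation}

\begin{lemma}\label{bl}
Let $G=e^{\varphi_1}[u]$, and let $\chi\ge0$ be Lipschitz with support in $\{1/3\le|x|\le2,\ y\le3\ell\}$. Then $\|\chi G\|\le Cs^{-6}\tau^{-1}\|GD\chi\|$.
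\end{lemma}

\begin{proof}
Choose $\theta_i(x')\ge0$ with $\sum\theta_i^2=1$ and $|D\theta_i|\le Cs^7\tau$, supported in boundedly overlapping cubes of side $s^{-7}/\tau\le s^7$. Let $v_i=e^{\varphi_1}\theta_i\chi u$. Let $A_0$ and $p$ be the values of $A$ and $D\varphi_0-\kappa e_d$ at a point of its support. Then $A_0p\cdot e_d=0$, and $|A-A_0|+\tau^{-1}|D\varphi_1-p|\le Cs^7$ on that support.

The flattening $x\mapsto(x',y)$ has differential $I+O(s^7)$. So \eqref{source} and Proposition \ref{layer} with $b=3s^{-3}$ give
\[
\|[v_i]\|\le Cs^{-6}\big(s^7\|[v_i]\|+\tau^{-1}\|GD(\theta_i\chi)\|\big).
\]
Absorbing the first term, we get $\|\theta_i\chi G\|\le Cs^{-6}\tau^{-1}\|GD(\theta_i\chi)\|$. Squaring and summing over $i$ gives $\|\chi G\|\le Cs\|\chi G\|+Cs^{-6}\tau^{-1}\|GD\chi\|$, and we absorb once more.
\end{proof}

\subsection{Proof of Proposition \ref{three}}
Let $\chi_0$ be a standard radial cutoff that equals $1$ for $\frac12-2s\le|x|\le2-3s$ and is supported in $\frac12-3s\le|x|\le2-2s$. Let $J_1,J_2,J_3$ be the $L^2$ norms of $\chi_0e^\varphi[u]$ over $\{0<y<\ell\}$, $\{2\ell<y<3\ell\}$ and $\{y>\ell\}$, respectively. Let $J_4$ be the norm of $e^\varphi[u]$ over $\Omega\cap\operatorname{supp}D\chi_0$.

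Apply Lemma \ref{bl} to $\chi=\chi_0\chi_1(y)$, where $\chi_1$ falls from $1$ to $0$ on $[2\ell,3\ell]$. By \eqref{gain},
\[
J_1\le Cs^{-6}\big(e^{-0.4/s^2}J_2+e^{1.4/s^2}J_4\big).
\]
Apply Lemma \ref{carl} to $w=\chi_0\chi_2(\rho)u$, where $\chi_2$ rises from $0$ to $1$ on $[\ell/4,\ell/2]$. Since $s^2E\ge cs^6\tau^2$ for $y\le3\ell$,
\[
J_3+s^3\tau J_2\le C\tau(J_1+J_4).
\]
For small $s$ these two inequalities give $J_1+J_3\le C\tau e^{2/s^2}J_4\le e^{s\tau}J_4$. The proposition follows from $|\varphi+\tau\log|x||\le Cs\tau$ and \eqref{cacc}. \qed

\section{Proof of Theorem \ref{main}}\label{s4}

The second inequality in \eqref{doub} follows from the first by iteration, so we prove only the first.

\subsection{Doubling with a logarithmic loss and proof of Theorem \ref{main} (B)}

\begin{proposition}\label{logloss}
Under Assumption \ref{ass} there are $r_0$ and $C$, depending on $d,\lambda,L,(\ep_j)$, such that
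\[
\log\frac{h(2r)}{h(r)}\le C\Big(\cN+\log^{14}\frac1r\Big)\quad\text{for }0<r\le r_0 .
\]
\end{proposition}

\begin{proof}
Let $T_j=2^jO_jA(2^{-j}e_d)^{-1/2}$, where the orthogonal matrix $O_j$ is chosen so that $T_j$ preserves $\bR^d_+$. Put $\mathcal E_j=T_j^{-1}B_1$ and $h_j=\|u\|_{L^2(\Omega\cap\mathcal E_j)}$. Fix $J\ge1$. With a large constant $C_1$, set
\[
N=C_1\cN+J^{14},\qquad s_j=C_1\sum_{|i-j|\le C_1}\ep_i+j^{-2}+N^{-1/14}.
\]
For $j\ge j_0$, where $j_0$ depends only on $d,\lambda,L,(\ep_j)$, the numbers $s_j$ are small. Also $\sum_{j_0\le j\le J}s_j\le C$.

After the change of variables $T_j$, the boundary in $B_3$ is a graph with Lipschitz constant at most $Cj^{-50}$. The constants $M$ and $K$ become at most $C4^{-j}M$ and $C2^{-j}K$, and $|A-I|+|DA|\le c_0s_j$ on $\mathcal A$. Since $s_j^7\ge j^{-14}$, Proposition \ref{three} applies with $s=s_j$ and any $\tau\ge N$, provided $j_0$ is large. Moreover $T_j\mathcal E_{j+1}\supset B_{1/2-s_j}$ and $T_j\mathcal E_{j-1}\supset B_{2-s_j}$. Thus
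\[
h_j\le e^{Cs_j\tau}\big(2^\tau h_{j+1}+2^{-\tau}h_{j-1}\big).
\]

Suppose that $h_{j-1}\le2^{n_j}h_j$ with $n_j\ge N$. Take $\tau=(1+C's_j)n_j$ with $C'=C'(d)$ large. As $s_jn_j\ge1$, the last term contributes at most $h_j/2$. Hence $h_j\le2^{n_{j+1}}h_{j+1}$ with $n_{j+1}=(1+C''s_j)n_j$.

We may assume $\mathcal E_{j_0-1}\subset B_1$, and we choose $r_0$ with $B_{2r_0}\subset\mathcal E_{j_0}$. Then the induction starts with $n_{j_0}=N$, and gives $n_j\le CN$ for $j_0\le j\le J$. Since $\mathcal E_j$ is comparable to $B_{2^{-j}}$, it remains to take $J=\log_2(1/r)+C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (B)]
This is the only place where we rely on \cite{LW}. Under the present hypotheses, \cite[Proposition 3.2]{LW} states that
\[
h(2r)/h(r)\le\big(h(1)/h(r')\big)^Ce^{C(\sqrt M+M_\eta+1)}\quad\text{for }r<R'.
\]
Here $C$ and $r',R'\in(0,1)$ depend on $d,\lambda$ and on upper bounds for $\sum\ep_j$, $\|\p\Omega\|_{C^{1,1}}$ and $\|An\|_{C^{0,1}}$. Apply this to $u(r_1\cdot)$ with $r_1=r_0/(2+M_\eta)$. The rescaled Robin potential has $W^{1,\infty}$ norm at most $1$. Proposition \ref{logloss} bounds $\log(h(r_1)/h(r'r_1))$ by $C(\cN+\log^{14}(2+M_\eta))$. This proves the claim for $r<R'r_1$. For larger $r$, Proposition \ref{logloss} applies directly.
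\end{proof}

\subsection{Small scales and proof of Theorem \ref{main} (A)}
Now $\ep_j=Lj^{-50}$, so $A$ has a limit at $0$. Flatten the boundary by $x\mapsto(x',x_d-g(x'))$, and make this limit equal to $I$ by a linear map preserving $\bR^d_+$. We obtain a solution on a half ball, with $M$ and $K$ changed by bounded factors, and with
\[
|A-I|\le Ct^{-49},\qquad t=-\log|x| .
\]
Let $H(t)=\|u\|_{L^2(B^+_{e^{-t}})}$. The change of variables is bi-Lipschitz. So Proposition \ref{logloss} gives, for a large constant $t_0$,
\begin{equation}\label{Hlog}
\log\big(H(t-1)/H(t)\big)\le C(\cN+t^{14})\quad\text{for }t\ge t_0,
\end{equation}
and it suffices to remove $t^{14}$ from this bound. Multiplying $\cN$ by a constant, we may assume that it is large.

\begin{lemma}\label{long}
Let $t_1\ge t_0$ and $t_2\ge t_1+4$. Let $k$ be an integer with $\cN\le k\le t_1^{15}$, and put $m=k+d/2$. Suppose that either $a=t_1$, or $a=t_2\le2t_1$. Then for $t_1+2\le t\le t_2$,
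\[
\la t-a\ra^{-1}e^{mt}H(t)\le e^{3m}\sum_{i=1,2}\la t_i-a\ra e^{mt_i}H(t_i).
\]
\end{lemma}

\begin{proof}
Let $\chi(t)$ equal $1$ on $[t_1+2,t_2+1]$ and vanish outside $[t_1+1,t_2+2]$. Put $v=e^{kt}\chi u$ and $\varphi=\nu_kt$, so that $e^\varphi\chi u=|x|^{-\nu}v$. When $A=I$, polar coordinates give $B^\varphi(|x|^{-\nu}v,|x|^{-\nu}\zeta)=B_k(v,\zeta)$. Hence \eqref{source} with $\tau=k/|x|$ shows that $v$ is dissipative for $B_k$, with
\[
|F(\zeta)|\le C\int_\cC\big(t^{-49}[v]_k+|\chi'|e^{kt}[u]_k\big)[\zeta]_k .
\]
Apply Proposition \ref{cyl} with center $t_1$ if $a=t_1$, and with center $t_2+2$ if $a=t_2$. On the support of $\chi$ we have $k^3\la t-a\ra^2t^{-49}\le Ct_0^{-2}$, so the first term of the source is absorbed. Together with \eqref{cacc}, this gives
\[
\|\la t-a\ra^{-1}[v]_k\|\le Ck^3\|\la t-a\ra\chi'e^{kt}[u]_k\|\le Ck^4e^{2k}\sum_{i=1,2}\la t_i-a\ra e^{mt_i}H(t_i).
\]
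The left side dominates $\|\la t-a\ra^{-1}e^{mt}\chi u\|_{L^2(dx)}$, and the weight here increases with $t$. Finally, $H(t)\le\|\chi u\|_{L^2(B^+_{e^{-t}})}+H(t_2)$ for $t\ge t_1+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (A)]
Put $t_*=\cN^{1/14}\ge t_0$. By \eqref{Hlog}, $H(t_*)\le e^{C_2\cN}H(t_*+4)$ with $C_2\ge1$. Let $k=\lceil2C_2\cN\rceil$ and $m=k+d/2$. Since $\cN$ is large, $10k\le t_*^{15}$. Fix $T\ge2t_*$.

First apply Lemma \ref{long} with $a=t_1=t_*$, $t_2=T$ and $t=t_*+4$. This gives
\[
\tfrac15e^{m/2}H(t_*)\le H(t_*)+Te^{mT}H(T),
\]
and hence $H(t_*)\le e^{2mT}H(T)$.

Next apply it with $10k$ in place of $k$, and with $t_1=T/2$, $a=t_2=T$ and $t=T-1$. Writing $m'=10k+d/2\ge6m$ and using $H(T/2)\le H(t_*)$, we get
\[
H(T-1)\le2e^{4m'}\big(Te^{-3mT}H(t_*)+H(T)\big)\le4e^{4m'}H(T).
\]
This is the required bound, because $m'\le C\cN$. For $T\le2t_*$ it is contained in \eqref{Hlog}.
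\end{proof}

\section{Proof of Theorem \ref{counter}}\label{s5}

Let $d=5$, and write $x=(z_1,z_2,x_5)$ with $z_j=|z_j|e^{i\vartheta_j}\in\mathbb C$. We use the harmonic polynomials
\[
P_{2j}=\re(z_1^jz_2^j),\qquad P_{2j+1}=\re(z_1^{j+1}\bar z_2^j),
\]
and the rotation field $Z=(iz_1,iz_2,0)$, which acts as $\p_{\vartheta_1}+\p_{\vartheta_2}$. Note that $Z^2P_k=-k^2P_k$ for even $k$, and $Z^2P_k=-P_k$ for odd $k$.

For $|\omega(t)|\le1/2$ and bounded $a(t,\theta)\ge0$, consider the coefficients
\begin{equation}\label{coef}
A=I+\omega|x|^{-2}Z\otimes Z,\qquad\eta=-a/|x|,\qquad V=0 .
\end{equation}
Put $Q_a(\psi)=\int_\Sigma(|\nabla\psi|^2+\nu^2\psi^2)+\int_{\p\Sigma}a\psi^2$, and let $\la\cdot,\cdot\ra$ denote the $L^2$ product in $\theta$. In terms of $U=|x|^\nu u$, problem \eqref{eq} becomes
\begin{equation}\label{evol}
\int\la U_t,\zeta_t\ra+Q_{a(t)}(U,\zeta)+\omega(t)\la ZU,Z\zeta\ra\,dt=0 .
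\end{equation}
This form is coercive on $H^1(\cC)$, which corresponds to $u\in\dot H^1(\bR^5_+)$. The next proposition raises the degree by one at a summable cost.

\begin{proposition}\label{block}
For every large $k$ there are smooth, compactly supported $a\ge0$ and $\omega$, with
\[
\operatorname{supp}\omega\subset[-1,1],\qquad|\omega|+|\omega'|\le Ck^{-1-1/400},
\]
such that the solution $w\in P_k+\dot H^1(\bR^5_+)$ for the coefficients \eqref{coef} satisfies $w=bP_{k+1}+O(|x|^{k+2})$ near $0$, for some $b\in\bR$.
\end{proposition}

\subsection{Two almost orthogonal ground states}
Fix a large $k$, and put $s=k^{-1/50}$ and $\mu=\nu_{k+1}-s$. Let $Y_1,Y_2$ be the restrictions of $P_k,P_{k+1}$ to $\p\Sigma=S^3$, normalized in $L^2$. Then $Y_i=\sqrt2E_i\cos\phi_i$, where $E_i\ge0$ is a function of $|z_1|$ and $\phi_i$ is an integer combination of $\vartheta_1,\vartheta_2$.

Let $\cX$ be the class of functions whose Fourier series in $(\vartheta_1,\vartheta_2)$ contain only the terms $\cos(i\phi_1+j\phi_2)$ with $i+j$ odd. Let $J$ be a rotation that fixes $\phi_1$ and adds $\pi$ to $\phi_2$.

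On $S^3$, the frequency $(p,q)$ occurs once in each of the degrees $|p|+|q|,\,|p|+|q|+2,\dots$, and $|p|+|q|=\max(|p+q|,|p-q|)$. For $i\phi_1+j\phi_2$, the pair $(p+q,p-q)$ equals $(ik+j,j(k+1))$ if $k$ is even, and $(i+j(k+1),ik)$ if $k$ is odd. Hence each $f\in\cX$ on $S^3$ has the form
\[
f=\sqrt2(F_1\cos\phi_1+F_2\cos\phi_2)+f^\sharp,
\]
where $F_i=F_i(|z_1|)$ and $f^\sharp$ contains only degrees $l\ge2k-1$. The only harmonics in $\cX$ of degree below $k+2$ are $Y_1$ and $Y_2$. Consequently, on $\Sigma$ and within $\cX$, the first two Neumann eigenvalues of $Q_0$ are $\nu_k^2$ and $\nu_{k+1}^2$, and both are simple. The first Dirichlet eigenvalue is $\nu_{k+1}^2$.

\begin{lemma}\label{ground}
There is a smooth $a_+\ge0$ on $S^3$, multiplication by which preserves $\cX$, such that the lowest eigenvalue of $Q_{a_+}$ in $\cX$ is $\mu^2$ and the second exceeds $\nu_{k+1}^2$. Let $\psi_+$ be the normalized ground state, and put $a_-=Ja_+$ and $\psi_-=J\psi_+$. Then
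\[
|\la\psi_+,\psi_-\ra|\le Cs^{1/2},\qquad|\la Z\psi_+,Z\psi_-\ra|=\big(\tfrac12+O(s^{1/2})\big)k^2,\qquad\int_{\p\Sigma}a_-\psi_+^2\le Cks^{1/2}.
\]
\end{lemma}

\begin{proof}
\textbf{Step (i): reduction to the boundary.} Let $f_i=\la f,Y_i\ra$, and let $\Pi_l$ be the projection onto degree $l$. Since $\mu<\nu_{k+1}$, \eqref{green} shows that the minimum of $k^{-1/2}(Q_{a_+}(\psi)-\mu^2\|\psi\|^2)$ over $\psi\in\cX$ with trace $f$ is
\[
\mathcal Q(f)=-\alpha_1f_1^2+\alpha_2f_2^2+\mathcal D+I_+ .
\]
Here
\begin{gather*}
\alpha_1=-k^{-1/2}\Lambda_k(\mu)\approx s^{-1},\qquad\alpha_2=k^{-1/2}\Lambda_{k+1}(\mu)\approx s,\qquad I_\pm=k^{-1/2}\int a_\pm f^2,\\
\mathcal D=k^{-1/2}\sum_{l\ge k+2}\Lambda_l(\mu)\|\Pi_lf\|^2\ge c\sum_{i=1,2}\|F_i-f_iE_i\|^2+cs^{-25}\|f^\sharp\|^2 .
\end{gather*}
These bounds follow from \eqref{dtn}, since $R(s)\approx s$, $-R(s-1)\approx1/s$, and $R(y)\approx\sqrt y$ for $y\ge1$.

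\textbf{Step (ii): choice of $a_+$.} Let $0\le\beta\le\beta_1:=2(\alpha_2/\alpha_1)^{1/2}\approx s$. Choose a smooth $\Theta(\phi_1,\phi_2)$, depending continuously on $\beta$, that is even and invariant under the shift by $(\pi,\pi)$. We require that $0\le\Theta\le Cs^{-8}$, that $\Theta$ has mean $1/2$, and that it is supported within distance $s^4$ of the points where $(\cos\phi_1,\cos\phi_2)=\pm(1,-\beta)$. Let $\gamma(|z_1|)\in[0,1]$ be a smooth cutoff that vanishes near $\{z_1z_2=0\}$ and equals $1$ for $\frac14\le|z_1|^2\le\frac34$. Set
\[
a_+=\sqrt k\,s^{-3/2}\gamma^2\Theta .
\]
The terms of $I_\pm$ containing $f^\sharp$ are bounded by $Cs^2\|f\|^2+Cs^{-22}\|f^\sharp\|^2$. Averaging the other terms over the torus gives
\begin{equation}\label{Ipm}
I_\pm=s^{-3/2}\|\gamma(F_1\mp\beta F_2)\|^2+O\big(s^2(f_1^2+f_2^2+\mathcal D)\big).
\end{equation}

The ratio $E_2/E_1$ is a multiple of $|z_1|$ or of $|z_2|$. Under the probability density $E_1^2$, the variable $|z_1|^2$ has a Beta distribution with mean $\frac12+O(1/k)$ and variance $O(1/k)$. Hence $\|\gamma E_1-E_i\|\le Ck^{-1/2}$ for $i=1,2$. Pairing $\gamma(F_1-\beta F_2)$ with $E_1$ and using \eqref{Ipm}, we find
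\[
(f_1-\beta f_2)^2\le Cs^{3/2}\big(I_++s^2(f_2^2+\mathcal D)\big).
\]
Young's inequality then gives $\alpha_1f_1^2\le(\alpha_1\beta^2+Cs^{3/2})f_2^2+\frac12(\mathcal D+I_+)$. Thus
\begin{equation}\label{lower}
\mathcal Q(f)\ge(\alpha_2-\alpha_1\beta^2-Cs^{3/2})f_2^2+\tfrac12(\mathcal D+I_+).
\end{equation}
On the other hand, \eqref{Ipm} gives
\begin{equation}\label{upper}
\mathcal Q(\beta Y_1+Y_2)\le\alpha_2-\alpha_1\beta^2+Cs^2 .
\end{equation}
So the lowest eigenvalue is at least $\mu^2$ for $\beta=0$, and less than $\mu^2$ for $\beta=\beta_1$. Fix $\beta$ for which it equals $\mu^2$. The second eigenvalue exceeds $\nu_{k+1}^2$ by the min-max principle, because $\int a_+Y_2^2>0$.

\textbf{Step (iii): the ground state.} Now $\mathcal Q\ge0$, so $\alpha_2-\alpha_1\beta^2\ge-Cs^2$ by \eqref{upper}. Let $f$ be the trace of $\psi_+$. From $\mathcal Q(f)=0$ and \eqref{lower},
\[
\mathcal D+I_+\le Cs^{3/2}f_2^2,\qquad\alpha_1f_1^2=(1+O(s^{1/2}))\alpha_2f_2^2 .
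\]
Split $\psi_+=\psi_1+\psi_2+\psi_3$ according to $l=k$, $l=k+1$ and $l\ge k+2$. Differentiating \eqref{green} in $z$ shows that the solution with unit trace has squared norm $-\Lambda_l'(\mu)/(2\mu)$. Since $R'(y)/R(y)=\sum_{j\ge0}(-1)^j/(y+j)$, we get
\[
2\mu k^{-1/2}\|\psi_i\|^2=(s^{-1}+O(1))\alpha_if_i^2\quad(i=1,2),\qquad2\mu k^{-1/2}\|\psi_3\|^2\le C\mathcal D .
\]
It follows that $f_2^2\approx\sqrt k$, that $\|\psi_i\|^2=\frac12+O(s^{1/2})$ for $i=1,2$, and that $\|\psi_3\|^2\le Cs^{3/2}$. By \eqref{green},
\[
\|Z\psi_3\|^2\le\mu^2\|\psi_3\|^2+\sqrt k\,\mathcal D\le Ck^2s^{3/2}.
\]
As $\psi_-=\psi_1-\psi_2+J\psi_3$, the first two estimates of the lemma follow. The third follows from \eqref{Ipm}, which gives $I_-\le Cs^{1/2}f_2^2$.
\end{proof}

\subsection{Proof of Proposition \ref{block}}
All functions in this proof lie in $\cX$. Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,-1]$ and $\chi(t)+\chi(-t)=1$. The Wronskian $\la U_t,\widetilde U\ra-\la U,\widetilde U_t\ra$ of two solutions of \eqref{evol} on a half line is constant. It is zero if both belong to $H^1$ there.

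\textbf{Step (i): passing from $a_+$ to $a_-$.} Take
\[
a=(1-\chi)a_++\chi a_-,\qquad\omega=\sigma\chi'/k,\qquad|\sigma|\le s^{1/8}=k^{-1/400}.
\]
Let $U_\sigma=e^{-\mu t}\psi_++e_\sigma$ be the solution with $e_\sigma\in H^1(\cC)$. For $t\ge1$ we have $\la U_\sigma,\psi_-\ra=c(\sigma)e^{-\mu t}$ with a constant $c(\sigma)$. We claim that $c(\sigma)$ changes sign.

The function $e_\sigma$ solves \eqref{evol} with right side
\[
-\int_{-1}^\infty e^{-\mu t}\big((Q_a-\mu^2)(\psi_+,\zeta)+\omega\la Z\psi_+,Z\zeta\ra\big)\,dt .
\]
The form $Q_a-\mu^2$ is nonnegative on $\cX$, and its value at $\psi_+$ is at most $Cks^{1/2}$ by Lemma \ref{ground}. Let $v=e^{(\mu-1)t}e_\sigma$ and
\[
\mathcal G=\int Q_a(v)-(\mu-1)^2\|v\|^2\,dt\ge\frac1\mu\int Q_a(v)\,dt .
\]
Test with $e^{2(\mu-1)t}e_\sigma$. This is justified by first replacing $t$ by $\min(t,N)$ in the weight and then letting $N\to\infty$. The Cauchy--Schwarz inequality for $Q_a-\mu^2$ gives $(1-C|\sigma|)\mathcal G\le C(s^{1/4}+|\sigma|)(k\mathcal G)^{1/2}$. Therefore
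\begin{equation}\label{small}
\int_{-2}^2e^{2\mu t}\big(\|e_\sigma\|^2+k^{-2}\|Ze_\sigma\|^2\big)\,dt\le C(s^{1/4}+|\sigma|)^2 .
\end{equation}
In particular, $c(0)=O(s^{1/4})$.

The function $\widetilde U(t)=JU_0(-t)$ solves the equation with $\sigma=0$. The Wronskian of $U_\sigma$ and $\widetilde U$ equals $-2\mu c(0)$ for $t\le-1$ and $-2\mu c(\sigma)$ for $t\ge1$. Its derivative is $\omega\la ZU_\sigma,Z\widetilde U\ra$. By \eqref{small},
\[
c(\sigma)=c(0)-\frac\sigma{2\mu k}\big(\la Z\psi_+,Z\psi_-\ra+O(k^2s^{1/8})\big).
\]
By Lemma \ref{ground}, $c(s^{1/8})$ and $c(-s^{1/8})$ have strictly opposite signs.

\textbf{Step (ii): passing from $0$ to $a_+$.} Let $U^*\in e^{-\nu_kt}P_k+H^1(\cC)$ be the solution for the coefficient $\chi a_+$ and $\omega=0$. For $t\ge1$, expansion in the eigenfunctions of $Q_{a_+}$ gives $U^*=\kappa e^{-\mu t}\psi_++O(e^{-\mu't})$ with $\mu'>\nu_{k+1}$.

Suppose that $\kappa=0$. Then $W=e^{\nu_{k+1}t}U^*$ lies in $H^1(\cC)$ and satisfies $B_{k+1}(W,\zeta)=-\int_{\p\cC}\chi a_+W\zeta$. Lemma \ref{pos} forces $W=0$, which is false. Hence $\kappa\ne0$, and
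\[
U^*_T(t):=\kappa^{-1}e^{\mu T}U^*(t+T)\to e^{-\mu t}\psi_+\quad\text{in }H^1_{\rm loc}\text{ as }T\to\infty .
\]

\textbf{Step (iii): truncation.} In Step (i), replace $a$ by $\chi(T-|t|)a$. Let $U_{\sigma,T}$ be the solution with $U_{\sigma,T}-\chi(-t-2)U_T^*\in H^1(\cC)$. This difference solves a uniformly coercive problem whose right side is supported in $[-3,-1]$ and converges as $T\to\infty$. By uniqueness, $U_{\sigma,T}\to U_\sigma$ weakly in $H^1_{\rm loc}$.

The Wronskian of $U_{\sigma,T}$ and $JU_T^*(-t)$ is constant on $t\ge1$. Averaging it over $(1,2)$ shows that it tends to $-2\mu c(\sigma)$. It is continuous in $\sigma$, so for large $T$ it vanishes at some $|\sigma|<s^{1/8}$. For $t>T+1$ the boundary condition is Neumann, and there the Wronskian is a nonzero multiple of the coefficient of $e^{-\nu_kt}P_k$ in $U_{\sigma,T}$. So this coefficient is zero. Since $U_{\sigma,T}\in\cX$, a constant multiple of $|x|^{-\nu}U_{\sigma,T}$ is the required $w$. \qed

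\subsection{Gluing and proof of Theorem \ref{counter}}
We construct the coefficients inductively so that, near $0$,
\[
(A_k,\eta_k)=(I,-1),\qquad u_k=c_kP_k+O(|x|^{k+1}),\quad c_k\ne0 .
\]
For a large initial $k$ take $A_k=I$, $\eta_k=-1$ and $u_k=(1+x_5)P_k$. For the inductive step, let $A,\eta,w$ be given by Proposition \ref{block}. Let $\mathcal P$ be the space of polynomials on $\bR^4$ of degree at most $k+1$. Let $\mathcal Tu\in\mathcal P$ be the Taylor polynomial of $u(\cdot,0)$ at $0$.

\textbf{Step (i): control of the Taylor polynomial.} Fix a half annulus $\mathcal O$ inside a half ball about $0$ on which $A=I$ and $\eta=0$. For $G\in L^2(\mathcal O;\bR^5)$, let $w_G\in\dot H^1$ solve the problem with coefficients $A,\eta$ and right side $\zeta\mapsto\int G\cdot D\zeta$.

The continuous map $G\mapsto\mathcal Tw_G$ is onto $\mathcal P$. Indeed, each element of $\mathcal P$ is the trace of a harmonic polynomial $P$ that is even in $x_5$. Let $\chi_0$ be a radial cutoff falling from $1$ to $0$ across $\mathcal O$. Then $\Delta(\chi_0P)$ is supported in $\overline{\mathcal O}$ and has mean zero. Solving a Neumann problem in $\mathcal O$ gives $G$ with $w_G=\chi_0P$.

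By interior unique continuation, $Dw\ne0$ almost everywhere in $\mathcal O$. So the fields $G\in C_c^\infty(\mathcal O\cap\{Dw\ne0\})$ are dense in $L^2(\mathcal O)$. Each of them equals $-BDw$ for some smooth, symmetric, compactly supported matrix $B$. We can therefore choose such matrices $B_i$, $1\le i\le\dim\mathcal P$, with the following property. If $w^\xi\in P_k+\dot H^1$ is the solution for $A^\xi=A+\sum\xi_iB_i$ and $\eta$, then $\Phi(\xi)=\mathcal Tw^\xi$ has an invertible derivative at $\xi=0$.

Fix a small closed ball of parameters about $0$ on which $\Phi$ is a diffeomorphism, $|A^\xi-I|\le1/2$, and $\sum\xi_iB_i$ contributes at most $2^{-k}$ to the sum in \eqref{dini}. Since $\Phi(0)=bP_{k+1}$, the interior of the image contains $b'P_{k+1}$ for some $b'\ne0$.

\textbf{Step (ii): insertion at a small scale.} For small $\rho>0$, let $u^{\rho,\xi}$ be the solution in $B_2^+$ that equals $u_k$ on $\p B_2$, for the coefficients
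\[
A_k(x)+A^\xi(x/\rho)-I,\qquad\eta_k(x)+\rho^{-1}\eta(x/\rho).
\]
We have $u_k(\rho\,\cdot)/(c_k\rho^k)\to P_k$ smoothly on bounded sets. By the energy estimate, $(u^{\rho,\xi}-u_k)(\rho\,\cdot)/(c_k\rho^k)$, extended by zero, is bounded in $\dot H^1$. As $\rho\to0$ and $\xi\to\xi_0$, it converges weakly to $w^{\xi_0}-P_k$, by uniqueness. Elliptic regularity makes the convergence smooth near $0$.

Hence the continuous maps $\xi\mapsto\mathcal T\big(u^{\rho,\xi}(\rho\,\cdot)\big)/(c_k\rho^k)$ converge uniformly to $\Phi$. By degree theory, they take the value $b'P_{k+1}$ for all small $\rho$. Such a choice of $(\rho,\xi)$ defines $A_{k+1}$, $\eta_{k+1}$ and $u_{k+1}$. Near $0$, $u_{k+1}$ is harmonic, and $D_5u_{k+1}=u_{k+1}$ on the boundary. Its Taylor series is thus determined by its trace, so $u_{k+1}=c_{k+1}P_{k+1}+O(|x|^{k+2})$ with $c_{k+1}\ne0$.

We take $\rho$ so small that the new coefficients occupy dyadic annuli not used before, and that
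\[
\|u_{k+1}-u_k\|_{L^2(B_2^+)}\le2^{-k}\|u_k\|_{L^2(B^+_{1/k})}.
\]
Then $\|u_k\|_{L^2(B_r^+)}$ has a positive finite limit for each $r\in(0,1]$. By construction $A_kn=n$ and $\eta_k\le-1$. All the $A_k$ satisfy \eqref{dini} with a single sequence $(\ep_j)$, whose sum is at most $C\sum_k(k^{-1-1/400}+2^{-k})<\infty$. \qed

\begin{thebibliography}{99}

\bibitem{AE} V. Adolfsson and L. Escauriaza, \emph{$C^{1,\alpha}$ domains and unique continuation at the boundary}, Comm. Pure Appl. Math. 50 (1997), 935--969.

\bibitem{Ba} L. Bakri, \emph{Quantitative uniqueness for Schr\"odinger operator}, Indiana Univ. Math. J. 61 (2012), 1565--1580.

\bibitem{DZ} J. Dalberg and J. Zhu, \emph{Boundary quantitative unique continuation for solutions of elliptic equations}, arXiv:2409.15198.

\bibitem{DF} H. Donnelly and C. Fefferman, \emph{Nodal sets of eigenfunctions on Riemannian manifolds}, Invent. Math. 93 (1988), 161--183.

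\bibitem{Ku} I. Kukavica, \emph{Quantitative uniqueness for second-order elliptic operators}, Duke Math. J. 91 (1998), 225--240.

\bibitem{KN} I. Kukavica and K. Nystr\"om, \emph{Unique continuation on the boundary for Dini domains}, Proc. Amer. Math. Soc. 126 (1998), 441--446.

\bibitem{LR} G. Lebeau and L. Robbiano, \emph{Stabilisation de l'\'equation des ondes par le bord}, Duke Math. J. 86 (1997), 465--491.

\bibitem{Li1} Z. Li, \emph{Unique continuation for Robin problems with non-smooth potentials}, J. Funct. Anal. 288 (2025), Paper No. 110811.

\bibitem{Li2} Z. Li, \emph{Unique continuation for Neumann problems via Weiss-type monotonicity formulas}, arXiv:2612.29179.

\bibitem{LW} Z. Li and W. Wang, \emph{Quantitative unique continuation for Robin boundary value problems on $C^{1,1}$ domains}, Indiana Univ. Math. J. 72 (2023), 1429--1460. Numbering as in arXiv:2111.01766.

\bibitem{LTY1} H. Liu, L. Tian and X. Yang, \emph{A uniform sharp upper bound for the nodal measure of Robin eigenfunctions in $C^{1,1}$ domains}, arXiv:2612.16957.

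\bibitem{LTY2} H. Liu, L. Tian and X. Yang, \emph{Sharp upper bounds and critical thresholds for the measure of the nodal sets of Robin eigenfunctions}, arXiv:2612.22342.

\bibitem{Me} V. Z. Meshkov, \emph{On the possible rate of decay at infinity of solutions of second order partial differential equations}, Math. USSR-Sb. 72 (1992), 343--361.

\bibitem{Pl} A. Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 11 (1963), 95--100.

\bibitem{Ya} D. Yafaev, \emph{Sharp constants in the Hardy--Rellich inequalities}, J. Funct. Anal. 168 (1999), 121--144.

\bibitem{Zh1} J. Zhu, \emph{Quantitative uniqueness of elliptic equations}, Amer. J. Math. 138 (2016), 733--762.

\bibitem{Zh2} J. Zhu, \emph{Boundary doubling inequality and nodal sets of Robin and Neumann eigenfunctions}, Potential Anal. 59 (2023).

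\end{thebibliography}

\end{document}
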